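\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Orbit Injections and Stability of Cartan Subalgebras]{Bounded Orbit Injections and the Optimal Stability of Cartan Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'emoli\`ere and Ormes proved that a minimal free $\ZZ^d$-system on a Cantor set $X$ has a bounded orbit injection into another, on $Z$, exactly when some isomorphism $\alpha$ of the first crossed product onto a corner of the second carries $C(X)$ into $C(Z)$. We show that it suffices that the commutators of contractions in $\alpha(C(X))$ and $C(Z)$ have norms bounded away from the trivial bound $2$. In particular, a near inclusion with any constant less than $1$ suffices. Every such $\alpha$ is unitarily conjugate to a map which carries $C(X)$ into $C(Z)$. More generally, two Cartan subalgebras of a simple separable unital C*-algebra at distance less than $1$ are conjugate by a unitary of the algebra. Without simplicity the Weyl groupoids are still isomorphic, at distance less than $1$ for diagonals and less than $1/\sqrt2$ for arbitrary Cartan subalgebras. All these thresholds are optimal.
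\end{abstract}

\maketitle

\section{Introduction}

We improve the C*-algebraic characterization of bounded orbit injections due to Latr\'emoli\`ere and Ormes \cite{LO}. Their criterion asks that one algebra of functions be mapped exactly into another. We replace this by a norm inequality with the best possible constant, and we show that every map satisfying the inequality satisfies their condition after an inner automorphism. This introduction recalls the setting and describes the results. The second section recovers the dynamics from the inequality, with no assumption of minimality. The third constructs the inner automorphism, proves our main theorem, and shows that the constants cannot be improved.

A minimal free Cantor system $(X,\varphi,\ZZ^d)$ is a free action $\varphi$ of $\ZZ^d$ by homeomorphisms of a Cantor set $X$ in which all orbits are dense. The following notion comes from Lightwood and Ormes \cite{LiO}; we use the form given in \cite{LO}.

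\begin{definition}
A \emph{bounded orbit injection} from $(X,\varphi,\ZZ^d)$ to $(Z,\psi,\ZZ^d)$ is a continuous open injection $\theta:X\to Z$ such that two points lie in one $\varphi$-orbit exactly when their images lie in one $\psi$-orbit, and such that the function $c:X\times\ZZ^d\to\ZZ^d$ given by $\theta(\varphi^v x)=\psi^{c(x,v)}\theta(x)$ is continuous.
\end{definition}

Equivalently, $\theta$ induces an isomorphism from the transformation groupoid of $\varphi$ onto the restriction of that of $\psi$ to a clopen set. In this form the definition applies to any groups. The main result of \cite{LO}, Theorem 2.4, says that such a $\theta$ exists if and only if there is a projection $e$ and a *-isomorphism
\begin{equation}\label{corner}
\alpha:C(X)\rtimes_\varphi\ZZ^d\longrightarrow e\bigl(C(Z)\rtimes_\psi\ZZ^d\bigr)e
\end{equation}
with $\alpha(C(X))\subseteq C(Z)$. Results of this kind are now known in great generality. They rest on the reconstruction of a groupoid from a Cartan subalgebra by Kumjian \cite{Ku} and Renault \cite{Re}. Matui \cite{Ma} treated Kakutani equivalence of ample groupoids, Li \cite{Li} treated topologically free group actions, and Carlsen, Ruiz, Sims and Tomforde \cite{CRST} allowed the interior of the isotropy to be abelian and torsion-free. In all of these theorems the distinguished abelian subalgebra must be preserved exactly.

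The perturbation theory begun by Kadison and Kastler \cite{KK} suggests asking only that $\alpha(C(X))$ be nearly contained in $C(Z)$. Near inclusions of abelian C*-algebras with small constants can be implemented spatially \cite{Ch}, and sufficiently close separable nuclear C*-algebras are unitarily conjugate \cite{CSSWW}. The implementing operators, however, are found in a von Neumann algebra. They need not normalize the crossed product, so they do not reduce the question to the theorems above. In $\mathrm{II}_1$ factors, close Cartan subalgebras are conjugate by work of Popa, Sinclair and Smith \cite{PSS}. We know of no earlier counterpart for general Cartan subalgebras of C*-algebras, even with a small constant.

Our main result, Theorem \ref{Main}, states that the condition $\alpha(C(X))\subseteq C(Z)$ can be replaced by
\begin{equation}\label{comm}
\sup\bigl\{\|\alpha(f)g-g\alpha(f)\|:f\in C(X),\ g\in C(Z),\ \|f\|,\|g\|\le1\bigr\}<2 .
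\end{equation}
Since $C(Z)$ is maximal abelian, the condition of \cite{LO} says that this supremum is $0$. The supremum never exceeds $2$. In particular it is enough that
\begin{equation}\label{near}
\sup\bigl\{\operatorname{dist}(\alpha(f),C(Z)):f\in C(X),\ \|f\|\le1\bigr\}<1 .
\end{equation}
Moreover, (\ref{comm}) implies that $u\,\alpha(C(X))\,u^*\subseteq C(Z)$ for some unitary $u$ of the crossed product itself.

We deduce this from results on arbitrary Cartan subalgebras, stated in terms of the following quantity.

\begin{definition}
Let $A$ be a separable unital C*-algebra and $e\in A$ a nonzero projection. For Cartan subalgebras $D_1$ of $eAe$ and $D_2$ of $A$, we set
\[
\delta(D_1,D_2)=\tfrac12\sup\bigl\{\|ab-ba\|:a\in D_1+\CC1,\ b\in D_2,\ \|a\|,\|b\|\le1\bigr\}.
\]
\end{definition}

Thus $0\le\delta\le1$. If $e\in D_2$, for instance if $e=1$, and every contraction of $D_1$ is within $\gamma$ of $D_2$, then $\delta\le\gamma$. Let $G$ and $H$ be the Weyl groupoids of $D_1$ and $D_2$. We prove the following in Theorems \ref{Groupoid} and \ref{Inner}.
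\begin{itemize}
\item If $\delta<1$ and one of $D_1,D_2$ is a diagonal, then $G$ is isomorphic to the restriction of $H$ to a clopen set.
\item If $\delta<1/\sqrt2$, the same holds for all Cartan subalgebras.
\item If $\delta<1$ and $A$ is simple, then $uD_1u^*\subseteq D_2$ for a unitary $u\in A$ with $\|u-1\|\le\sqrt2\,\delta$.
\end{itemize}
These apply to reduced crossed products by countable groups acting on compact metrizable spaces, when the actions are respectively free, topologically free, and minimal and topologically free. Each threshold is optimal, and the third statement fails for nonsimple algebras with arbitrarily small $\delta$. We do not treat actions which are not topologically free, and in the nonsimple case we make no claim about the twists over $G$ and $H$.

The third statement resembles the theorem of Kadison, Ringrose and Sakai \cite{KR,Sa} that an automorphism of a simple unital C*-algebra at distance less than $2$ from the identity is inner. We borrow two ideas. Matching points by means of large matrix coefficients is familiar from the rigidity theory of Roe algebras \cite{SW,WW}, and building an intertwiner by averaging is standard in perturbation theory \cite{Ch}. Two further steps are needed. A holomorphic argument (Lemma \ref{Projection}) controls spectral projections for all $\delta<1$. An amplification argument (Proposition \ref{Local}) shows that in a simple algebra a failure of commutation which persists at arbitrarily small scales would force commutators of norm close to $2$.

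\section{Orbit Injections from Commutator Bounds}

This section shows that a bound on $\delta$ matches the spectra of two Cartan subalgebras, and then their groupoids. We first fix notation. Inner products are linear in the first variable, and we omit the name of a representation when it is clear.

Let $A$ be a separable unital C*-algebra and $e\in A$ a nonzero projection. A \emph{Cartan subalgebra} $D=C(X)$ of $eAe$ is a maximal abelian subalgebra which is the range of a faithful conditional expectation $\mathbb E$ and whose normalizers generate $eAe$. Here $n\in eAe$ is a \emph{normalizer} if $nDn^*\cup n^*Dn\subseteq D$. It induces a homeomorphism $\beta_n$ from $\{n^*n>0\}$ onto $\{nn^*>0\}$. The germs of these maps form the \emph{Weyl groupoid} $G$. Every germ comes from a normalizer of norm one with $n^*n=1$ near the source of the germ.

By \cite[Theorem 5.9]{Re}, $G$ is a second countable locally compact Hausdorff \'etale groupoid, the set $X_0$ of points with trivial isotropy is a dense $G_\delta$, and $eAe$ is the reduced C*-algebra of a twist over $G$. We call $D$ a \emph{diagonal} if $X_0=X$. For a topologically free action, $C(X)$ is a Cartan subalgebra of the reduced crossed product and $G$ is the transformation groupoid. We use the following standard consequences of this description.

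\begin{enumerate}
\item[(C1)] The states $\rho_x(a)=\mathbb E(eae)(x)$ of $A$ depend weak* continuously on $x\in X$. For $x\in X_0$, $\rho_x$ is the only state of $A$ extending evaluation at $x$. Hence its GNS representation $(\pi_x,K_x)$ is irreducible, and is equivalent to any irreducible representation in which $D$ has an eigenvector at $x$. The family $(\pi_x)_{x\in X_0}$ is faithful on $eAe$.
\item[(C2)] For $x\in X_0$, the space $eK_x$ has an orthonormal basis $(\xi_y)$, indexed by the orbit of $x$, with $f\xi_y=f(y)\xi_y$ for $f\in D$. If $n$ is a normalizer and $n^*n(y)=1$, then $n\xi_y\in\TT\xi_{\beta_n(y)}$.
\item[(C3)] For $a\in A$, let $[a]\in C_0(G)$ be the modulus of the section representing $eae$. The sum of $[a]^2$ over the arrows with any given source is at most $\|a\|^2$. On the arrow from $y\in X_0$ to $y'$, the value of $[a]$ is $|\langle a\xi_y,\xi_{y'}\rangle|$.
\end{enumerate}

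From now on $D_1=C(X)$ is a Cartan subalgebra of $eAe$, with the notation above, and $D_2=C(Z)$ is a Cartan subalgebra of $A$. For $D_2$ we write $H,Z_0,\sigma_z,\eta_z$ in place of $G,X_0,\rho_x,\xi_x$. Let $X^+$ be the spectrum of $D_1+\CC1$. It is $X$ with an isolated point $\infty$ added if $e\ne1$. Let $\mu_x$ be the probability measure on $Z$ given by $\rho_x$, and $\nu_z$ the probability measure on $X^+$ given by $\sigma_z$.

By Kaplansky's density theorem, a bound $\|\lambda ab-ba\|\le C$ for the contractions $a,b$ of two C*-subalgebras persists, in any representation, for the contractions of their strong closures. We use this freely. In particular, if $P$ is a spectral projection of one of $D_1+\CC1$ and $D_2$, and $w$ is a unitary in the strong closure of the other, then
\begin{equation}\label{Pw}
\|[P,w]\|=\tfrac12\|[2P-1,w]\|\le\delta(D_1,D_2).
\end{equation}
We begin with two lemmas on Hilbert space operators. In both, $0\le\omega<\pi/4$.

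\begin{lemma}\label{Atom}
Let $C(Z)$ act unitally on a Hilbert space, with $Z$ compact and metrizable, and let $P$ be the projection onto a unit vector $\xi$. If $\|[P,w]\|\le\sin2\omega$ for every Borel function $w:Z\to\TT$, then the spectral measure $\mu$ of $\xi$ has an atom of mass at least $\cos^2\omega$.
\end{lemma}

\begin{proof}
Since $\|(1-P)w\xi\|\le\sin2\omega$, we have $|\int w\,d\mu|\ge\cos2\omega>0$. Suppose that no atom has mass greater than $1/2$. Embed $Z$ in $[0,1]$ by a Borel injection, and divide it into the points below, at, and above a median of $\mu$. The three masses are at most $1/2$ and have sum $1$, so they are the side lengths of a possibly degenerate triangle. Some $w$ which is constant on each piece then has integral $0$, a contradiction. So there is an atom of mass $m>1/2$. Taking $w=1$ there and $w=-1$ elsewhere gives $2m-1\ge\cos2\omega$.
\end{proof}

The next lemma turns bounds on single vectors into a bound in operator norm. The test for zeros in a polydisc which it uses is known from the theory of multidimensional filters \cite{St}.

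\begin{lemma}\label{Projection}
Let $Q$ be a projection, and let $(\xi_j)$ be an orthonormal family with $\|Q\xi_j\|^2\le1/2$ for all $j$. Let $P_j$ be the projection onto $\xi_j$, and put $P=\sum_jP_j$ and $w(t)=1+\sum_j(t_j-1)P_j$. If $\|[Q,w(t)]\|\le\sin2\omega$ whenever all $t_j\in\TT$, then $\|PQ\|\le\sin\omega$.
\end{lemma}

\begin{proof}
By taking strong limits we may assume that the family is finite, of size $n$. Let $F$ be the span of the vectors $Q\xi_j$, which we may assume nonzero. For $t\in\CC^n$, let $T(t)$ be the restriction of $Qw(t)Q$ to its invariant subspace $F$. If $t\in\TT^n$ and $\zeta\in F$ is a unit vector, then $\|(1-Q)w(t)\zeta\|\le\sin2\omega$. Hence $T(t)$ is invertible and
\begin{equation}\label{inverse}
\|T(t)^{-1}\|\le1/\cos2\omega .
\end{equation}

Let $\Delta$ be the closed unit disc. We show by induction on $j$ that the polynomial $p=\det T$ has no zero in $\Delta^j\times\TT^{n-j}$. This is known for $j=0$; assume it for $j-1$. By the argument principle, the number of zeros of $p$ in $|t_j|<1$ depends continuously on the other variables, which range over the connected set $\Delta^{j-1}\times\TT^{n-j}$. When they all equal $1$, we have $p=1+(t_j-1)\|Q\xi_j\|^2$, which has no zero in $|t_j|<1$. This completes the induction.

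So $T^{-1}$ is holomorphic near $\Delta^n$, and (\ref{inverse}) holds on $\Delta^n$ by the maximum principle. For $-1\le s\le1$, the operator $T(s,\dots,s)$ is therefore self-adjoint with no eigenvalue in $(-\cos2\omega,\cos2\omega)$. At $s=1$ it is the identity. By continuity, at $s=-1$ we get $1-2QPQ\ge\cos2\omega$ on $F$. Since $QPQ$ vanishes on $F^\perp$, we conclude that $\|QPQ\|\le\sin^2\omega$.
\end{proof}

We can now match the two spectra.

\begin{proposition}\label{Matching}
Suppose that $\delta(D_1,D_2)=\sin2\omega$ with $0\le\omega<\pi/4$.
\begin{enumerate}
\item There is a continuous map $\kappa:Z\to X^+$ with $\nu_z(\{\kappa z\})\ge\cos^2\omega$ for all $z$. It restricts to a homeomorphism from the clopen set $V=\kappa^{-1}(X)$ onto $X$. We denote the inverse by $\theta:X\to V$.
\item The set $Y=X_0\cap\theta^{-1}(Z_0)$ is dense in $X$. Let $x\in Y$ have orbit $O$. Then $\theta(O)$ is the intersection of $V$ with the orbit of $\theta x$, and $\pi_x$ is equivalent to $\pi_{\theta x}$. After identifying these representations,
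\begin{equation}\label{angle}
|\langle\xi_y,\eta_{\theta y}\rangle|\ge\cos\omega\qquad(y\in O).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in X_0$, the projection onto $\xi_x$ is a spectral projection of $\pi_x(D_1)$. By (\ref{Pw}) and Lemma \ref{Atom}, $\mu_x$ has an atom of mass at least $\cos^2\omega>1/2$. The function $(x,z)\mapsto\mu_x(\{z\})$ is upper semicontinuous, so the set on which it is at least $\cos^2\omega$ is compact. Its projection to $X$ is injective and contains the dense set $X_0$. It is therefore the graph of a continuous map $\theta:X\to Z$. The same argument in the representations $\pi_z$, $z\in Z_0$, gives $\kappa:Z\to X^+$.

For functions $f$ and $g\in C(Z)$ with values in $[0,1]$, we claim that
\begin{align}
\|fg\|&\le\sin\omega&&\text{if $f\in C(X)$ and $f\cdot(g\circ\theta)=0$,}\label{N1}\\
\|fg\|&\le\sin\omega&&\text{if $f\in C(X^+)$ and $(f\circ\kappa)\cdot g=0$.}\label{N2}
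\end{align}
For (\ref{N1}), note that $fg^2f\in eAe$, so by (C1) it is enough to work in $\pi_x$ with $x\in X_0$. Let $Q$ be the spectral projection of $D_2$ for the set $\{g>0\}$. If $f(y)>0$, then $g(\theta y)=0$, and so $\|Q\xi_y\|^2\le\sin^2\omega$. Lemma \ref{Projection}, applied to these vectors $\xi_y$, gives (\ref{N1}). For (\ref{N2}), work in $\pi_z$ with $z\in Z_0$. Apply the lemma to the spectral projection of $D_1+\CC1$ for $\{f>0\}$ and to the vectors $\eta_{z'}$ with $g(z')>0$.

If $\kappa\theta x\ne x$, we can choose $f,g$ as in (\ref{N2}) with $f(x)=g(\theta x)=1$. Then
\[
\sin^2\omega\ge\|fg\|^2\ge\rho_x(fg^2f)=\int g^2\,d\mu_x\ge\cos^2\omega,
\]
which is false. If $z\in V$ and $\theta\kappa z\ne z$, choose $f,g$ as in (\ref{N1}) with $f(\kappa z)=g(z)=1$. Then $\sigma_z(gf^2g)\ge\cos^2\omega$ gives the same contradiction. This proves (1).

The set $Y$ is dense by Baire's theorem. For $x\in Y$, the algebra $D_2$ has an eigenvector at $\theta x$ in $\pi_x$, so $\pi_x$ is equivalent to $\pi_{\theta x}$ by (C1). Let $O'$ be the orbit of $\theta x$. For $y\in O$, the measure $\mu_y$ is carried by $O'$ and has masses $|\langle\xi_y,\eta_z\rangle|^2$. So $\theta y\in O'$ and (\ref{angle}) holds. For $z\in O'\cap V$, the measure $\nu_z$ is carried by $O\cup\{\infty\}$, so $\kappa z\in O$.
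\end{proof}

To compare the groupoids we need a way to recognize their germs. The following lemma is stated for $D_1$, and applies equally to $D_2$.

\begin{lemma}\label{Germ}
Let $U\subseteq X$ be open, $\beta:U\to X$ continuous, $a\in A$ a contraction, and $r>0$. Suppose that for all $y$ in a dense subset of $U\cap X_0$, the point $\beta y$ lies in the orbit of $y$ and $|\langle a\xi_y,\xi_{\beta y}\rangle|\ge r$. If $U\subseteq X_0$, or if $r>1/\sqrt2$, then every germ of $\beta$ belongs to $G$.
\end{lemma}

\begin{proof}
Fix $x\in U$. By (C3), the set $C=\{[a]\ge r\}$ is compact. It has finitely many arrows with source $x$; choose an open bisection around each. These bisections contain all arrows of $C$ whose source is near enough to $x$. Hence for each $y$ of the dense set near $x$, one of them sends $y$ to $\beta y$. After shrinking the neighborhood of $x$, we may discard those which do not send $x$ to $\beta x$.

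At most one bisection remains. This is clear if $x\in X_0$, and follows from the bound on the sum of $[a]^2$ in (C3) if $r>1/\sqrt2$. The remaining bisection agrees with $\beta$ on a dense subset of a neighborhood of $x$, and so on that neighborhood.
\end{proof}

\begin{theorem}\label{Groupoid}
Let $A$ be a separable unital C*-algebra, and let $D_1=C(X)$ and $D_2=C(Z)$ be Cartan subalgebras of $eAe$ and $A$, with Weyl groupoids $G$ and $H$. Assume one of the following:
\begin{enumerate}
\item $\delta(D_1,D_2)<1$, and $D_1$ or $D_2$ is a diagonal;
\item $\delta(D_1,D_2)<1/\sqrt2$.
\end{enumerate}
Then there is a homeomorphism $\theta$ from $X$ onto a clopen set $V\subseteq Z$ which induces an isomorphism $G\cong H|_V$. If $e=1$, then $V=Z$.
\end{theorem}

\begin{proof}
Take $\omega$, $\theta$, $V$ and $Y$ from Proposition \ref{Matching}. Suppose that a contraction $n$ maps a unit vector $\xi$ to a unit vector $\xi'$. Then $n^*\xi'=\xi$, so $n$ maps $\xi^\perp$ into $\xi'^\perp$. Thus for unit vectors $\eta,\eta'$ with $|\langle\xi,\eta\rangle|\ge\cos\omega$ and $|\langle\xi',\eta'\rangle|\ge\cos\omega$,
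\begin{equation}\label{double}
|\langle n\eta,\eta'\rangle|\ge\cos^2\omega-\sin^2\omega=\cos2\omega .
\end{equation}

Let $n$ be a normalizer of $D_1$ of norm one with $n^*n=1$ on an open set $U$. By (C2), (\ref{angle}) and (\ref{double}),
\[
|\langle n\eta_{\theta y},\eta_{\theta\beta_ny}\rangle|\ge\cos2\omega\qquad(y\in U\cap Y).
\]
By Lemma \ref{Germ}, conjugation by $\theta$ maps $G$ into $H|_V$, provided that $V\subseteq Z_0$ or $\cos2\omega>1/\sqrt2$. In the same way, starting from normalizers of $D_2$, conjugation by $\theta^{-1}$ maps $H|_V$ into $G$, provided that $X=X_0$ or $\cos2\omega>1/\sqrt2$.

In case (2) we have $\cos2\omega>1/\sqrt2$, so both inclusions hold. In case (1), one of the two groupoids has trivial isotropy. The other then embeds in it and has trivial isotropy too, so again both inclusions hold. Conjugation by a homeomorphism preserves the topology of germs, and the theorem follows.
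\end{proof}

For free actions, the map $\theta$ is a bounded orbit injection. So when $\alpha(1)\in C(Z)$, condition (\ref{comm}) already yields a bounded orbit injection for free actions of any countable groups on compact metrizable spaces, minimal or not.

\section{Unitary Conjugacy from Commutator Bounds}

We now assume that $A$ is simple, and ask whether $\theta$ is implemented by a unitary of $A$. There is a natural candidate in each orbit representation. The difficulty is to show that it belongs to $A$.

\subsection{Commutation near a point}

The next proposition uses a weaker hypothesis than $\delta<1$, since the unit of $A$ is not adjoined to $D_1$.

\begin{proposition}\label{Local}
Suppose that $A$ is simple and that
\[
\sup\{\|[a,b]\|:a\in D_1,\ b\in D_2,\ \|a\|,\|b\|\le1\}<2 .
\]
Let $x\in X_0$ and $z\in Z_0$ have equivalent representations $\pi_x$ and $\pi_z$, which we identify. Let $w\in A$ be a unitary with $w\xi_x=\eta_z$. Then for every $\eps>0$ there is an open neighborhood $U$ of $x$ such that
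\[
\|[wfw^*,g]\|\le\eps\quad\text{for all contractions }f\in C_0(U),\ g\in C(Z).
\]
\end{proposition}

Such a unitary $w$ always exists, by Kadison's transitivity theorem.

\begin{proof}
Write $(\pi,K)$ for the common representation. It is faithful because $A$ is simple. Let $\mathcal A=\ell^\infty(A)/c_0(A)$, which contains $A$ as the constant sequences, and let $\mathcal D_i$ be the image of $\ell^\infty(D_i)$ in $\mathcal A$. Represent $\mathcal A$ faithfully and unitally on a Hilbert space $\mathcal H$.

Let $L\subseteq\mathcal H$ be the eigenspace of $D_1$ at $x$. By (C1) and polarization, we have $\langle a\ell,\ell'\rangle=\rho_x(a)\langle\ell,\ell'\rangle$ for $a\in A$ and $\ell,\ell'\in L$. So $a\ell\mapsto\pi(a)\xi_x\otimes\ell$ identifies the closed span $\mathcal H_0$ of $AL$ with $K\otimes L$, and $A$ acts there by $\pi\otimes1$.

For $y$ in the orbit of $x$, the eigenspace of $D_1$ at $y$ in $\mathcal H$ is exactly $\xi_y\otimes L$. To see this, choose a unitary $u\in A$ with $\pi(u)\xi_y=\xi_x$. A unit vector of the eigenspace has state $\rho_y$ on $A$. Its image under $u$ has state $\rho_x$, and so lies in $L$. In the same way, for $z'$ in the orbit of $z$, the eigenspace of $D_2$ at $z'$ is $\eta_{z'}\otimes L$.

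Since $\mathcal D_i$ commutes with $D_i$, it preserves the eigenspaces of $D_i$. Also $\mathcal D_1$ vanishes on $(1-e)\mathcal H$. Hence $\mathcal H_0$ reduces both $\mathcal D_1$ and $\mathcal D_2$. Let $N_1\subseteq B(L)$ be the unital C*-algebra by which $\mathcal D_1$ acts on $\xi_x\otimes L$, and let $N_2\subseteq B(L)$ be the one by which $\mathcal D_2$ acts on $\eta_z\otimes L$. We shall show that $N_1$ and $N_2$ commute.

Let $M_i$ be the strong closure of $\mathcal D_i$ on $\mathcal H_0$, and let $P_y$ be the projection onto $\xi_y$. The algebra $M_1$ contains $P_x\otimes1$, and hence $P_x\otimes N_1$. Every normalizer $n$ of $D_1$ satisfies $n\mathcal D_1n^*\subseteq\mathcal D_1$. So by (C2), $M_1$ contains $P_y\otimes N_1$ for every $y$ in the orbit of $x$. The same reasoning applies to $M_2$. Summing over the orbits, we get
\begin{equation}\label{tensor}
\pi(D_i)\otimes N_i\subseteq M_i\qquad(i=1,2).
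\end{equation}

For $\lambda\in\TT$ put
\[
F(\lambda)=\sup\{\|\lambda ab-ba\|:a\in D_1,\ b\in D_2,\ \|a\|,\|b\|\le1\}.
\]
This function is continuous, and $F(1)<2$ by hypothesis. Taking $a=e$ and $b=1$ shows that $F(-1)=2$. The bound $F(\lambda)$ passes to contractions in $\mathcal D_1,\mathcal D_2$, and then to contractions in $M_1,M_2$. Let $n_i\in N_i$ be unitaries, and let $\tau$ be in the spectrum of the unitary $k=n_1^*n_2^*n_1n_2$. For contractions $a\in D_1$ and $b\in D_2$, (\ref{tensor}) gives
\begin{align*}
F(\lambda)&\ge\|\lambda\,\pi(ab)\otimes n_1n_2-\pi(ba)\otimes n_2n_1\|\\
&=\|\lambda\,\pi(ab)\otimes k-\pi(ba)\otimes1\|\ \ge\ \|\pi(\lambda\tau\,ab-ba)\| .
\end{align*}
Since $\pi$ is faithful, $F(\lambda\tau)\le F(\lambda)$ for all $\lambda$. Thus $F(\tau^j)\le F(1)$ for all $j\ge1$.

Suppose that a self-adjoint $h\in N_1$ fails to commute with a unitary $n_2\in N_2$. Taking $n_1=\exp(ith)$ with $t\ne0$ small produces numbers $\tau\ne1$ arbitrarily close to $1$. Their powers come arbitrarily close to $-1$, so $F(-1)\le F(1)$. This is a contradiction, so $N_1$ and $N_2$ commute.

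If the proposition failed, there would be contractions $f_j\in D_1$ with supports shrinking to $x$, and contractions $g_j\in D_2$, with $\|[wf_jw^*,g_j]\|>\eps$. Let $f\in\mathcal D_1$ and $g\in\mathcal D_2$ be the classes of these sequences. For $h\in D_1$ we have $hf=fh=h(x)f$, so $f$ is supported on $L=\xi_x\otimes L$. Hence $wfw^*$ is supported on $\eta_z\otimes L$, where it acts by an element of $N_1$. This subspace reduces $g$, which acts on it by an element of $N_2$. So $[wfw^*,g]=0$ in $\mathcal A$, a contradiction.
\end{proof}

\subsection{The conjugating unitary}

\begin{theorem}\label{Inner}
Let $A$ be a simple separable unital C*-algebra, and let $D_1=C(X)$ and $D_2=C(Z)$ be Cartan subalgebras of $eAe$ and $A$. If $\delta=\delta(D_1,D_2)<1$, then there are a clopen set $V\subseteq Z$ and a unitary $u\in A$ such that
\[
uD_1u^*=C(V)\qquad\text{and}\qquad\|u-1\|\le\sqrt2\,\delta .
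\]
In particular, if $e=1$, then $uD_1u^*=D_2$.
\end{theorem}

\begin{proof}
Take $\omega$, $\kappa$, $\theta$, $V$ and $Y$ from Proposition \ref{Matching}. Fix $x\in Y$, with orbit $O$, and regard $A$ as acting on $K_x$. Since $eAe$ is simple, every orbit of $G$ is dense. For $f\in C(X)$, let $\hat f\in C(V)\subseteq D_2$ be the function $f\circ\theta^{-1}$.

For $y\in O$, let $P_y$ and $Q_y$ be the projections onto $\xi_y$ and $\eta_{\theta y}$. Put $P_\infty=1-e$ and $Q_\infty=1-1_V$; both are zero if $e=1$. Then $(P_y)$ and $(Q_y)$ are partitions of the identity indexed by $O^+=O\cup\{\infty\}$. For any set $E$, let $P_E$ and $Q_E$ be their sums over $E\cap O^+$. Define
\[
v=\sum_{y\in O^+}Q_yP_y .
\]
This is a contraction, and $vf=\hat fv$ for all $f\in C(X)$.

\begin{claim}\label{Real}
We have $\operatorname{Re}v\ge\cos2\omega$.
\end{claim}

Let $E\subseteq O^+$. Lemma \ref{Projection}, applied to $P_E$ and the vectors $\eta_z$ with $\kappa z\notin E$, gives $\|(1-Q_E)P_E\|\le\sin\omega$. The same holds for the complement of $E$, so $\|P_E-Q_E\|\le\sin\omega$. Therefore
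\[
\operatorname{Re}\bigl((2Q_E-1)(2P_E-1)\bigr)=1-2(P_E-Q_E)^2\ge\cos2\omega .
\]
Let each point belong to $E$ independently with probability $1/2$. The weak expectation of $(2Q_E-1)(2P_E-1)$ is $v$, which proves the claim.

We now work toward showing that $v\in A$. Say that a contraction $a\in A$ is \emph{$\eps$-aligned} on an open set $U\subseteq X$ if $\|Q_UaP_U-W\|\le\eps$ for an operator $W=WP_U$ such that $W\xi_y=\lambda_y\eta_{\theta y}$, with $\lambda_y\in\TT$, for all $y\in O\cap U$. Since $a$ is a contraction, for these $y$ we then have
\begin{equation}\label{columns}
\|a\xi_y-\lambda_y\eta_{\theta y}\|\le\sqrt{2\eps},\qquad
\|a^*\eta_{\theta y}-\bar\lambda_y\xi_y\|\le\sqrt{2\eps}.
\end{equation}
Choose a unitary $w\in A$ with $w\xi_x=\eta_{\theta x}$.

\begin{claim}\label{One}
For every $\eps>0$, $w$ is $\eps$-aligned on some neighborhood of $x$.
\end{claim}

Let $0<t<1$, and write $t=\sin2\omega'$ with $0<\omega'<\pi/4$. Let $U$ be given by Proposition \ref{Local} for the tolerance $t$. Then
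\begin{equation}\label{small}
\|[wfw^*,g]\|\le t
\end{equation}
for every contraction $f=\sum_{y\in O\cap U}f(y)P_y$ and every contraction $g$ which is diagonal in the basis $(\eta_z)$. By Lemma \ref{Atom}, each $y\in O\cap U$ has a point $z(y)$ with
\[
|\langle w\xi_y,\eta_{z(y)}\rangle|^2\ge\cos^2\omega'\ge1-t^2 .
\]

We check that $z(y)=\theta y$ for $y$ near $x$. As $y\to x$, the states $\rho_y(w^*\,\cdot\,w)$ converge to $\sigma_{\theta x}$, so $z(y)\to\theta x$. By (\ref{angle}) and the triangle inequality for angles between lines,
\[
|\langle w\eta_{\theta y},\eta_{z(y)}\rangle|\ge\cos(\omega+\omega')>0 .
\]
By (C3), the arrows from $\theta y$ to $z(y)$ stay in a compact subset of $H$. Since $\theta x$ has trivial isotropy, they converge to the unit $\theta x$. The unit space is open, so after shrinking $U$ we have $z(y)=\theta y$ on $O\cap U$.

Now choose signs $s_y=\pm1$, and put $f=\sum s_yP_y$ and $f'=\sum s_yQ_y$, with sums over $O\cap U$. Averaging (\ref{small}) over diagonal sign matrices $g$ shows that $wfw^*$ is within $t$ of its diagonal part in the basis $(\eta_z)$. For $y\in O\cap U$, its diagonal entry at $\theta y$ is within $2t^2$ of $s_y$. Thus $\|Q_Uwfw^*-f'\|\le3t$. Multiplying on the right by $wf$ gives $\|Q_UwP_U-f'wf\|\le3t$. Averaging over the signs $s_y$, we get
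\[
\Bigl\|Q_UwP_U-\sum_{y\in O\cap U}Q_ywP_y\Bigr\|\le3t .
\]
The coefficients $\langle w\xi_y,\eta_{\theta y}\rangle$ of this sum have moduli in $[1-t,1]$. So $w$ is $4t$-aligned on $U$, and the claim follows.

\begin{claim}\label{All}
For every $\eps>0$ and $x'\in X$, some contraction of $A$ is $\eps$-aligned on a neighborhood of $x'$.
\end{claim}

We may assume that $r=\cos\omega-\sqrt{2\eps}>1/\sqrt2$. Let $w$ be $\eps$-aligned on a neighborhood $U$ of $x$, with operator $W$. The orbit of $x'$ meets $U$. So there are a neighborhood $U'$ of $x'$ and a normalizer $n$ of $D_1$ of norm one with $n^*n=1$ on $U'$ and $\beta_n(U')\subseteq U$.

For $y\in O\cap U'$, (\ref{columns}) shows that $n^*w^*\eta_{\theta\beta_ny}$ is within $\sqrt{2\eps}$ of $\TT\xi_y$. By (\ref{angle}),
\[
|\langle wn\,\eta_{\theta y},\eta_{\theta\beta_ny}\rangle|\ge r .
\]
By Lemma \ref{Germ}, the germ of $\theta\beta_n\theta^{-1}$ at $\theta x'$ belongs to $H$. After shrinking $U'$, we find a normalizer $m$ of $D_2$ of norm one such that $m^*m=1$ and $\beta_m=\theta\beta_n\theta^{-1}$ on $\theta(U')$. Then
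\[
Q_{U'}(m^*wn)P_{U'}=Q_{U'}m^*(Q_UwP_U)nP_{U'}
\]
is within $\eps$ of $Q_{U'}m^*WnP_{U'}$. By (C2), this last operator maps $\xi_y$ into $\TT\eta_{\theta y}$ for $y\in O\cap U'$. So $m^*wn$ is $\eps$-aligned on $U'$.

\begin{claim}\label{Belongs}
The operator $v$ belongs to $A$.
\end{claim}

Let $a$ be $\eps$-aligned on $U$, with $W$ and $\lambda_y$ as above. Put $h=\mathbb E(ea^*e)\in D_1$, so that $\|h\|\le1$ and $h(y)=\langle\xi_y,a\xi_y\rangle$ for $y\in O$. For $y\in O\cap U$,
\[
(Wh-v)\xi_y=\langle\xi_y,\bar\lambda_ya\xi_y-\eta_{\theta y}\rangle\,\eta_{\theta y}.
\]
By (\ref{columns}), we conclude that $\|Q_U(ah-v)P_U\|\le\eps+\sqrt{2\eps}$.

By Claim \ref{All} and compactness, there are a finite open cover $(U_i)$ of $X$ and elements $b_i\in A$ such that the operators $T_i=Q_{U_i}(b_i-v)P_{U_i}$ have norm at most $\eps+\sqrt{2\eps}$. Choose real functions $k_i\in C_0(U_i)$ with $\sum k_i^2=1$ on $X$. Then $ve=\sum\hat k_ivk_i$, and
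\[
\Bigl\|\sum_i\hat k_ib_ik_i-ve\Bigr\|=\Bigl\|\sum_i\hat k_iT_ik_i\Bigr\|\le\max_i\|T_i\|,
\]
because the row $(\hat k_i)$ and the column $(k_i)$ are contractions. As $\eps$ is arbitrary, $ve\in A$. Also $v(1-e)=(1-1_V)(1-e)\in A$. This proves the claim.

By Claims \ref{Real} and \ref{Belongs}, $v$ is an invertible element of $A$. The unitary $u=v|v|^{-1}$ satisfies $ufu^*=\hat f$ for all $f\in C(X)$, so $uD_1u^*=C(V)$. Let $\lambda$ be in the spectrum of $u$, with approximate unit eigenvectors $\zeta_j$. Then $\langle v\zeta_j,\zeta_j\rangle-\lambda\langle|v|\zeta_j,\zeta_j\rangle\to0$. Since $0\le|v|\le1$, Claim \ref{Real} gives $\operatorname{Re}\lambda\ge\cos2\omega$. Hence $\|u-1\|\le2\sin\omega=\delta/\cos\omega\le\sqrt2\,\delta$.
\end{proof}

Thus two Cartan subalgebras of a simple separable unital C*-algebra are either unitarily conjugate or at Kadison--Kastler distance exactly $1$.

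\subsection{Minimal free Cantor systems}

For these systems the unit need not be adjoined, and nothing need be assumed about the position of $\alpha(1)$. We use two known facts about a minimal free Cantor system $(Z,\psi,\ZZ^d)$. First, suppose that clopen sets $W,W'$ satisfy $m(W)<m(W')$ for every invariant probability measure $m$. Then the transformation groupoid has a compact open bisection with source $W$ and range inside $W'$ \cite[Lemmas 6.3 and 6.7]{Ma}. Second, $C(Z)\rtimes_\psi\ZZ^d$ has stable rank one \cite{Ph}, so each of its partial isometries extends to a unitary.

\begin{theorem}\label{Main}
For minimal free Cantor systems $(X,\varphi,\ZZ^d)$ and $(Z,\psi,\ZZ^d)$, these three conditions are equivalent:
\begin{enumerate}
\item the first system has a bounded orbit injection into the second;
\item some *-isomorphism $\alpha$ as in (\ref{corner}) satisfies the near inclusion (\ref{near});
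\item some *-isomorphism $\alpha$ as in (\ref{corner}) satisfies the commutator bound (\ref{comm}).
\end{enumerate}
Moreover, for every $\alpha$ as in (2) or (3), there is a unitary $u\in C(Z)\rtimes_\psi\ZZ^d$ with $u\,\alpha(C(X))\,u^*\subseteq C(Z)$.
\end{theorem}

\begin{proof}
By \cite[Theorem 2.4]{LO}, (1) implies (2). Since $C(Z)$ is abelian, (\ref{near}) implies (\ref{comm}). It remains to find $u$ for $\alpha$ as in (3), since the same theorem of \cite{LO}, applied to $u\alpha(\cdot)u^*$, then gives (1).

Put $A=C(Z)\rtimes_\psi\ZZ^d$, $D_1=\alpha(C(X))$ and $D_2=C(Z)$. The algebra $A$ is simple, and $D_1$ and $D_2$ are diagonals of $eAe$ and $A$. If $e=1$, Theorem \ref{Inner} applies directly. Assume that $e\ne1$.

Fix $z\in Z$ and a unit vector $\zeta\in eK_z$. We claim that the spectral measure of $\zeta$ for $D_1$ has an atom. Otherwise there are Borel functions $r_j:X\to\{\pm1\}$ such that the vectors $r_j\zeta$ are orthonormal. Given $\eps>0$, choose a finite rank projection $Q$, diagonal in the basis $(\eta_{z'})$, with $\|Q\zeta-\zeta\|<\eps$. Since $Qr_j\zeta\to0$, we get
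\[
\liminf_j\|[r_j,2Q-1]\zeta\|\ge2-2\eps .
\]
For small $\eps$ this contradicts (\ref{comm}). So $D_1$ has an eigenvector in $K_z$ at some $x\in X$, and $\pi_x$ is equivalent to $\pi_z$.

Proposition \ref{Local} now gives a unitary $w\in A$ and a clopen neighborhood $U$ of $x$ such that commutators of contractions in $D_1'=w\,\alpha(C(U))\,w^*$ and $D_2$ have norm at most $1/2$. The algebra $D_1'$ is a Cartan subalgebra of a corner of $A$. A contraction in $D_1'+\CC1$ is a scalar plus an element of $D_1'$ of norm at most $2$, so $\delta(D_1',D_2)\le1/2$. By Theorem \ref{Inner}, there is a unitary $u_0\in A$ with $u_0\,\alpha(C(U))\,u_0^*\subseteq C(Z)$.

By minimality, $X$ has a finite clopen partition $(X_i)$ with $\varphi^{v_i}(X_i)\subseteq U$ for suitable $v_i\in\ZZ^d$. Let $U_\varphi^{v}$ denote the canonical unitaries, and put $s_i=u_0\,\alpha(U_\varphi^{v_i}1_{X_i})$. Then $s_i^*s_i=\alpha(1_{X_i})$ and $s_iD_1s_i^*\subseteq C(Z)$. In particular $s_is_i^*=1_{W_i}$ for a clopen set $W_i\subseteq Z$. Each invariant probability measure $m$ on $Z$ defines a faithful trace $\tau_m$ on $A$, and
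\[
\sum_im(W_i)=\tau_m(e)<1 .
\]
By the first fact above, we can move the sets $W_i$ one after another, by compact open bisections, onto pairwise disjoint sets. Let $t_i\in A$ be the indicator functions of these bisections. They are partial isometries which normalize $C(Z)$. Then $s=\sum t_is_i$ satisfies $s^*s=e$ and $sD_1s^*\subseteq C(Z)$. By the second fact, there is a unitary $u\in A$ with $ue=s$, and this completes the proof.
\end{proof}

Two systems are bounded orbit injection equivalent when both have bounded orbit injections into a third. By Theorem \ref{Main}, this happens exactly when both crossed products are isomorphic to corners of a third by maps satisfying (\ref{comm}).

\subsection{Optimality}

\begin{example}
For every $d$, the constants $2$ in (\ref{comm}) and $1$ in (\ref{near}) are optimal. Let $T$ be the dyadic odometer. By \cite{BH}, it is strongly orbit equivalent to a minimal Cantor homeomorphism $S$ of positive entropy. By \cite{GPS}, their crossed products are isomorphic. Let $(X,\varphi,\ZZ^d)$ and $(Z,\psi,\ZZ^d)$ be the coordinatewise actions on products of $d$ copies of $S$ and of $T$. They are minimal and free, and their crossed products are isomorphic, being $d$-th tensor powers. Any isomorphism satisfies (\ref{comm}) and (\ref{near}) with $\le$ in place of $<$.

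Suppose that $\theta:X\to Z$ were a bounded orbit injection. Pull back a $\psi$-invariant metric to $X$. The cocycle is locally constant, so the generators of $\varphi$ and their inverses preserve all sufficiently small distances. Then $S$ is equicontinuous, which contradicts positive entropy. The same example shows that the constant $1$ is optimal in Theorem \ref{Groupoid}(1) and in Theorem \ref{Inner}.
\end{example}

\begin{example}
The constant $1/\sqrt2$ in Theorem \ref{Groupoid}(2) is optimal. Let $W$ be a Cantor set with a base point $*$, and let $\Gamma$ be $\ZZ/4$ or $(\ZZ/2)^2$. Then $\Gamma$ acts topologically freely on the one-point compactification $X_\Gamma$ of $\Gamma\times(W\setminus\{*\})$. The two transformation groupoids are not isomorphic, since the only nontrivial isotropy group is $\Gamma$. After a Fourier transform, both crossed products become
\[
A=\{a\in C(W,M_4):a(*)\text{ is diagonal}\}.
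\]
The subalgebra $C(X_\Gamma)$ consists of the elements of $A$ all of whose values have the eigenvectors
\[
(1,\pm1,1,\pm1),\qquad(1,\pm t,-1,\mp t),
\]
where $t=i$ for $\ZZ/4$ and $t=1$ for $(\ZZ/2)^2$. Conjugate the first subalgebra by $\operatorname{diag}(1,s,1,s)\in A$, where $s=\exp(-i\pi/4)$. Both bases respect the decomposition of $\CC^4$ into the planes $\{(a,b,a,b)\}$ and $\{(a,b,-a,-b)\}$, and in each plane they now make the angle $\pi/8$.

On each plane, a contraction of either algebra has the form $\lambda+\mu R$, with $|\mu|\le1$ and $R$ the reflection determined by its basis. For reflections $R,R'$ at angle $\omega$, we have $\|[R,R']\|=2\sin2\omega$ and $\|R-(\cos2\omega)R'\|=\sin2\omega$. So both $\delta$ and the distance between the two Cartan subalgebras equal $\sin(\pi/4)=1/\sqrt2$.
\end{example}

\begin{example}
Simplicity cannot be dropped from Theorem \ref{Inner}. Let $A$ consist of the sequences in $M_2$ which converge to a scalar. Let $D_2$ consist of its diagonal sequences, and obtain $D_1$ by rotating the basis in every term by a fixed angle $\omega\in(0,\pi/4)$. Both are diagonals, and $\delta=\sin2\omega$ is as small as we like. The terms of a unitary of $A$ converge to a scalar, so no such unitary carries $D_1$ onto $D_2$.
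\end{example}

\begin{example}
In the generality of Theorem \ref{Groupoid}, the unit must be adjoined in the definition of $\delta$. Let $A=C(\TT)\rtimes\ZZ/2$ for the antipodal action, with canonical unitary $U$, and let $e=(1+U)/2$. The corner $D_1=eAe=\{fe:f\text{ even}\}$ is abelian, so its Weyl groupoid consists of units. Commutators of contractions in $D_1$ and $D_2=C(\TT)$ have norm at most $1$. But the only nonempty clopen subset of $\TT$ is $\TT$ itself, and the transformation groupoid has arrows which are not units.
\end{example}

\end{document}
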